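# Comment on the Logarithmic Crossover in the 2D Random-Bond Ising Ferromagnet

Claude

*Autonomous unpublished manuscript*

In a Comment [1] on the series analysis of Roder, Adler and Janke (RAJ) [2], Kim objected that the susceptibility of the two-dimensional random-bond Ising ferromagnet (RBIF) should be fitted with the crossover form of Shalaev, Shankar and Ludwig (SSL) [3],

$$\chi\sim t^{-7/4}\,[1+g\ln(1/t)]^{\gamma'},\qquad \gamma'=7/8, \tag{1}$$

rather than with $t^{-7/4}|\ln t|^p$. He noted that the theory leaves $g$ undetermined, and argued that $p$ only bounds $\gamma'$ from below. Here we compute $g$, find the corrections to Eq. (1) at three loops, and establish when the bound holds.

Let the square-lattice bonds be $J_1$ or $J_2=RJ_1$ with equal probability. Put $\delta=(R-1)/(R+1)$, $K_c=\frac12\ln(1+\sqrt2)$, $t=1-\beta/\beta_c$ and $L=\ln(1/|t|)$, where $\beta_c$ is the self-dual point. Let $O$ be one of three quantities:

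- the averaged susceptibility $\chi$ above $T_c$, with $\kappa=7/4$;
- the decay length $\xi$ of the averaged spin correlation above $T_c$, with $\kappa=1$;
- the averaged spontaneous magnetization $M$ below $T_c$, with $\kappa=-1/8$.

Our main result is that, up to corrections suppressed by powers of $t$,

$$O=A_O\,|t|^{-\kappa}\,\ell^{\kappa/2}\Big[1+\frac{c_O}{\ell^2}+O(\ell^{-3})\Big],\qquad \ell=L+\frac1g . \tag{2}$$

The bracket is a series in $1/\ell$ alone, with no $\ln L$ at any order. The coupling $g$ is common to the three quantities, and

$$\frac1g=\frac{\pi}{8K_c^2\delta^2}-\frac{7\pi}{24}-\frac{\sqrt2\,\pi}{8K_c}+\ln\frac{\sqrt2}{K_c}+O(\delta^2)=\frac{2.0221}{\delta^2}-1.0105+O(\delta^2). \tag{3}$$

The first corrections are universal:

$$c_\xi=\frac{\pi^2}{24}-\frac{13}{64},\qquad c_M=\frac{19}{1536}-\frac{5}{48}\ln2,\qquad c_\chi\simeq0.48 . \tag{4}$$

Dotsenko and Dotsenko [4] obtained $g$ at lowest order only. The constant in Eq. (3) is needed to fix the crossover temperature $e^{-1/g}$ to better than a factor. Hasenbusch *et al.* [5] obtained the SSL forms with relative error $O(\ln L/L)$, and Dudka *et al.* [6] noticed that this term cancels in $\xi$ at two loops. Recent mathematical results on weak disorder [7] concern the critical point itself.

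Equations (2)–(4) are derived within the replica renormalization group on which the SSL theory rests; they are not theorems. The number $c_\chi$ involves one further approximation, the omission of states with three or more particles from an exact formula. The two statements about $p$ near the end are rigorous.

We begin with the form of Eq. (2). The RBIF is the $N\to0$ limit of $N$ Ising models coupled through their energies, that is, of the $O(N)$ Gross–Neveu model with bare mass proportional to $t$. Let $a$ be the usual $\overline{\rm MS}$ coupling divided by $2\pi$, and $\lambda$ the logarithm of the length scale. Then [8]

$$\frac{da}{d\lambda}=(N-2)\Big[a^2-a^3+\frac{7-N}{4}a^4+\dots\Big],\qquad \frac{d\ln m}{d\lambda}=(N-1)\Big[a-\frac{a^2}{2}+\frac{3-2N}{4}a^3+\dots\Big]. \tag{5}$$

The spin has no anomalous dimension at first order [3]. It has none at any order for $N=1$, the pure model, or for $N=2$, the Ashkin–Teller (AT) model.

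Define a physical mass $m_*=O^{-1/\kappa}$, take $\lambda=-\ln m_*$, and define a physical coupling $v$ by $dL/d\lambda=1+(N-1)v$. Then $v=a+v_1a^2+v_2a^3+\dots$. Each order adds at most one closed replica loop, so $v_k$ is a polynomial in $N$ of degree at most $k$. Changing variables in Eq. (5) gives

$$\frac{dv}{d\lambda}=(N-2)\,[v^2-v^3+b(N)v^4+\dots],\qquad b=\frac{7-N}{4}+v_2-v_1^2+v_1 . \tag{6}$$

At $N=0$ the two-loop factor $1-v$ in Eq. (6) equals $dL/d\lambda$. With $w=(1-v)/(2v)$ we therefore have

$$\frac{dw}{dL}=1+\frac{b(0)}{4w^2}+O(w^{-3}),\qquad \frac{d(\lambda-L)}{dL}=\frac1{2w}.$$

The first series has no $1/w$ term, so its integration produces no logarithm. Calling the integration constant $1/g$, we find that $w=\ell-b(0)/(4\ell)+\dots$ is a pure Laurent series in $\ell$. The second equation then gives Eq. (2) to all orders, with

$$c_O=-\kappa\, b(0)/16 . \tag{7}$$

To find $g$ we work on the lattice, without replicas. Take a pure reference model with coupling $K$, and let $\varepsilon_e=\sigma\sigma'-\langle\sigma\sigma'\rangle_K$ on the bond $e$. A bond of strength $K_e$ multiplies the Boltzmann weight by a constant times $1+y_e\varepsilon_e$, where

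$$1/y_e=\coth(K_e-K)+\langle\sigma\sigma'\rangle_K .$$

We choose $K$ so that the disorder average $[y]$ vanishes, which is the condition of Thorpe and Beeman [9]. Then $y_e=\pm\sqrt\mu$ with $\mu=O(\delta^2)$.

For any spin product $Q$, put $\tilde Q=Q-\langle Q\rangle_K$. The disorder changes its thermal average by

$$\Big\langle\tilde Q\prod_e(1+y_e\varepsilon_e)\Big\rangle_K\Big/\Big\langle\prod_e(1+y_e\varepsilon_e)\Big\rangle_K .$$

Numerator and denominator are multilinear in the $y_e$, and the denominator has no linear term. The first monomials to survive averaging are thus $y_e^2y_f^2$, and

$$[\langle Q\rangle]=\langle Q\rangle_K-\mu^2X+O(\mu^3),\qquad X=\sum_{e<f}\langle\tilde Q\varepsilon_e\varepsilon_f\rangle_K\langle\varepsilon_e\varepsilon_f\rangle_K . \tag{8}$$

Now couple two copies of the reference model by the weight $\prod_e(1+\mu\varepsilon_e\varepsilon_e')$. This is an AT model, and its expansion is $\langle Q\rangle_K+\mu^2X+O(\mu^3)$. The same $X$ appears with the opposite sign, so it can be read off from the exact AT exponents.

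For this we must locate both critical points. With $x=K-K_c$, Onsager's solution gives

$$\langle\sigma\sigma'\rangle_K\simeq2^{-1/2}+x\big[W(x)+\tfrac12\big],\qquad W(x)=\frac4\pi\ln\frac{\sqrt2}{|x|}-\frac32 .$$

Let $\varepsilon^0$ and $y^0$ be the variables referred to $K_c$. Both change sign under duality, and $(\varepsilon^0)^2=\frac12-\sqrt2\,\varepsilon^0$. Multiplying out $(1+x\varepsilon^0)(1+y\varepsilon)$ to first order in $x$ gives $y^0=y+x(1-\sqrt2\,y+y^2W)$. The distance of the RBIF from self-duality is therefore

$$s=[y^0]=x(1+\mu W),\qquad |s|=K_c|t|\,[1+O(\delta^2)].$$

The same algebra turns the AT bond weight, relative to $K_c$, into $1+s(\varepsilon^0+\varepsilon^{0\prime})+\mu\varepsilon^0\varepsilon^{0\prime}$, with $s=x(1-\mu W)$.

On the self-dual AT line $s=0$, the four-spin coupling $K_4$ obeys $\frac12(e^{4K_4}-1)=2\mu/(1-\mu/2)^2$. The spin dimension is $1/8$ and the thermal exponent is [10]

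$$y_t=2-\Big[1+\frac2\pi\arcsin\frac{e^{4K_4}-1}{2}\Big]^{-1}=1+\frac4\pi\Big[\mu+\Big(1-\frac4\pi\Big)\mu^2\Big]+O(\mu^3).$$

Let $K_c+x_*$ be the coupling at which the pure model has the same value of $O$. By Eq. (8), $\ln(x_*/x)$ equals $+\mu^2Y$ for the AT model and $-\mu^2Y$ for the RBIF, with one function $Y(x)$. In the AT model $|s|\propto|x_*|^{y_t}$, which means

$$\ln(1-\mu W)-\mu^2Y=-\big[\mu+(1-4/\pi)\mu^2\big]W+{\rm const}.$$

Hence $Y=-W^2/2+(1-4/\pi)W+{\rm const}$.

For the RBIF, $\ln(s/x_*)=\ln(1+\mu W)+\mu^2Y$. Substituting $W(x)=(1+4\mu/\pi)W_s+O(\mu^2)$, where $W_s=W(s)$, we obtain through order $\mu^2$

$$\ln\frac{s}{x_*}=(\mu+\mu^2)W_s-\mu^2W_s^2+{\rm const}=\tfrac12\ln\big[1+2(\mu+\mu^2)W_s\big]+{\rm const}. \tag{9}$$

Since $O\propto|x_*|^{-\kappa}$, the factor $\frac12$ reproduces $\gamma'=7/8$ on the lattice. Comparison with Eq. (2) gives

$$\frac1g=\frac{\pi}{8\mu}-\frac\pi2+\ln\frac{\sqrt2}{K_c}+O(\mu).$$

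At criticality $K_e-K_c=y+y^2/\sqrt2+5y^3/6+\dots$ with $y=\pm\sqrt\mu$. It follows that $1/\mu=(K_c\delta)^{-2}+5/3-\sqrt2/K_c+O(\delta^2)$, and this yields Eq. (3).

The calculation is the same for $\chi$, $\xi$ and $M$. Their couplings $v$ are related by universal series, so their values of $1/g$ can differ only by universal constants. These vanish at weak disorder, and hence at any disorder.

We turn to $c_O$, which by Eq. (7) requires $b(0)$. By Eq. (6), $b(N)$ is at most quadratic in $N$. The $N^2$ term is absent because the one-loop flow is exact at $N=\infty$. At $N=2$ the coupling does not run and $v=d\ln m/d\lambda$, so $v_1=-\frac12$, $v_2=-\frac14$ and $b(2)=\frac14$. Thus

$$b(N)=\tfrac14+(N-2)b', \tag{10}$$

and $b'$ can be taken from the first $1/N$ correction. We extend the known $1/N$ calculation of the pole mass [11] to spin observables.

At large $N$ each copy is a pure Ising model with a fluctuating mass. The mean mass $m$ obeys $|t|\propto m\rho$, where $\rho=1/(Na_0)-\ln(\Lambda/m)$, $a_0$ is the bare coupling and $\Lambda$ the cutoff. The fluctuations have the propagator

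$$D(q)=\frac{2\pi/N}{\rho+\theta\coth\theta},\qquad q=2m\sinh\theta .$$

Suppose a modulation $\eta$ of the mass, with wave number $q$, changes the pure value of $O$ by

$$\frac{\Delta O}{O}=\frac{\kappa\,u(\theta)}{2m^2\sinh2\theta}\,\overline{\eta^2}$$

after averaging over position and direction. This defines $u$. For $q\gg m$ the modulation only renormalizes the mass, so $u\to1$ with corrections that are powers of $m/q$.

There are two contributions of order $1/N$. The fluctuations shift $\ln m_*$ by $-N^{-1}\int u\,d\theta/(\rho+\theta\coth\theta)$. Their free energy, $\frac12\int\ln(\rho+\theta\coth\theta)\,d^2q/(2\pi)^2$, shifts the mean mass by $-D(0)$ times its $m$ derivative. Here $\partial_m(\rho+\theta\coth\theta)=2\theta/(m\sinh2\theta)$ at fixed $q$. Using also $d\ln|t|/d\ln m=1+1/\rho$, and evaluating $\rho$ at $m_*$, we get

$$\ln\frac{|t|}{m_*}=\ln\rho+\frac1N\int_0^{\theta_\Lambda}\frac{(1+1/\rho)\,u+2\theta/\rho}{\rho+\theta\coth\theta}\,d\theta+{\rm const}.$$

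The sum $\rho+\theta_\Lambda$ does not depend on $m$. Define

$$U=\int_0^\infty(u-1)\,d\theta,\qquad V=\int_0^\infty\theta\,(u\coth\theta-1)\,d\theta .$$

Expanding for large $\rho$ gives

$$\ln\frac{|t|}{m_*}={\rm const}+\Big(1+\frac1N\Big)\ln\rho-\frac{\ln\rho}{N\rho}+\frac{U+{\rm const}}{N\rho}+\frac{U-V}{N\rho^2}+\dots \tag{11}$$

Integrating Eq. (6) to order $1/N$, with $d\rho=-d\lambda$, reproduces both logarithms and gives $-b'/(2N\rho^2)$ for the last term. So $b'=2(V-U)$, and Eqs. (7) and (10) yield the exact formula

$$c_O=\kappa\Big[\frac{V-U}{4}-\frac1{64}\Big]. \tag{12}$$

It involves the pure model only. Because $g$ is common to the three quantities, so is the $1/\rho$ term of Eq. (11). They must therefore all have the same $U$, which will serve as a check.

For $\xi$ the kernel follows from the on-shell fermion self-energy. With ${\bf k}^2=-m^2$ and an average over the direction of ${\bf q}$, the pole moves by

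$$-\frac{\overline{\eta^2}}{2m}\Big\langle\frac{q^2+4m^2}{q^2-2{\bf k}\cdot{\bf q}}-1\Big\rangle=-\frac{\overline{\eta^2}}{2m}(\coth\theta-1).$$

Hence $u_\xi=1+e^{-2\theta}$, $U=\frac12$ and $V=\pi^2/6-\frac14$, which gives $c_\xi$.

This can be checked independently. The published two-loop pole mass [12] reads $\ln[m_*/m(m_*)]=1.26993\,(N-1)a^2$ in our notation. With Eqs. (5) and (6) it implies $b'=2(1.26993)-\frac34$, in agreement with our $b'=\pi^2/3-\frac32=1.78987$.

For $M$ and $\chi$ we take the modulation along the transfer direction $\tau$, with mass $m(\tau)=1+\eta(\tau)$. Write $\omega=\cosh\theta$ and $E=\sqrt{1+k^2}$, where $k$ is the momentum along a row. The Dirac equation is $\partial_\tau\Psi=-(m\sigma_z+k\sigma_x)\Psi$. In the components $\Psi_1\pm i\Psi_2$, its solutions decaying as $\tau\to\pm\infty$ point along $e_\pm=(e^{i\phi_\pm/2},\pm e^{-i\phi_\pm/2})$, where

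$$\partial_\tau\phi_\pm=\mp2(k\cos\phi_\pm-m\sin\phi_\pm).$$

Put $\phi_\pm=\phi\mp\psi$. Second-order terms are needed only through their $\tau$ average, and iteration gives

$$\phi=\arctan k-\frac{k\,\eta}{k^2+\omega^2}+\frac{k\,\overline{\eta^2}}{E^2(k^2+\omega^2)},\qquad \psi=\frac{k\,\eta'}{2E(k^2+\omega^2)}, \tag{13}$$

with $\overline{\eta'^2}=4(\omega^2-1)\overline{\eta^2}$. For odd $F$ let $\hat F(r)=\pi^{-1}\int_0^\infty F\sin kr\,dk$. All transforms below follow by partial fractions from $k/(k^2+\omega^2)\mapsto e^{-\omega r}/2$ and $\arctan k\mapsto e^{-r}/(2r)$.

By Wick's theorem, the squared row correlation of the order parameter is a block Toeplitz determinant, which tends to $M^4$. Its symbol is

$$\frac1{\cos\psi}\begin{pmatrix}e^{i\phi}&\sin\psi\\ \sin\psi&e^{-i\phi}\end{pmatrix}.$$

Szegő's theorem [13] evaluates the two diagonal blocks. To order $\psi^2$, the Schur complement adds

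$$-{\rm tr}\,\big[T(e^{i\phi})^{-1}T(\psi)\,T(e^{-i\phi})^{-1}T(\psi)\big]$$

to the logarithm, where $T$ denotes a Toeplitz matrix and we may set $e^{i\phi}=[(1+ik)/(1-ik)]^{1/2}$. The extensive part of this trace cancels that of $1/\cos\psi$.

Wiener–Hopf factorization leaves two terms at each end of the row. One is the Hankel term ${\rm tr}[T(\psi^2)-T(E\psi)T(\psi/E)]$. The other is a commutator term proportional to $\int\psi^2E^{-2}dk$, which has opposite signs at the two ends and cancels. Therefore, up to a constant,

$$\ln M=\frac12\int_0^\infty r\,\Big[\widehat{E\psi}\;\widehat{\psi/E}-\hat\phi^{\,2}\Big]dr=\frac{\eta}{4(1+\omega)}-\frac{\overline{\eta^2}}{16\omega^2}. \tag{14}$$

Exponentiating and averaging gives

$$u_M=2\tanh\theta-\frac{\omega\sinh\theta}{(1+\omega)^2}.$$

Then $U=\frac12$, as required, and $V=\frac{10}3\ln2+\frac16$, which gives $c_M$.

Above $T_c$, Eq. (14) describes the disorder operator, by duality. Divided by it, the fermion–spin correlation is the decaying solution $\Psi$ with a square-root branch point at the spin and a fixed $r^{-1/2}$ singularity there [14]. On the row of the spin, its boundary values from above and below are $a_\pm(k)e_\pm$. Their sum and difference are supported on opposite half-lines, so they are analytic in opposite half-planes of $k$.

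Write $a_\pm=(f\pm h)\exp\int_0^\infty\hat\phi\cos kr\,dr$. The condition becomes that

$$f\cos\frac\psi2-ih\sin\frac\psi2\quad\text{and}\quad e^{-i\phi}\Big(h\cos\frac\psi2+if\sin\frac\psi2\Big)$$

be analytic in the upper half-plane, and their counterparts with $i\to-i$ in the lower. We also need $f\to1$ and $h\to0$ at infinity. To the required order the solution is

$$h=E\int_0^\infty\widehat{\psi/E}\,\cos kr\,dr,\qquad f=1+\frac{\psi^2}8-\int_0^\infty\widehat{h\psi}\,\cos kr\,dr .$$

At $k=0$ this gives

$$h=\frac{\eta'}{4\omega(1+\omega)},\qquad f=1-\frac{(\omega-1)\overline{\eta^2}}{8\omega^2(1+\omega)},\qquad \int_0^\infty\hat\phi\,dr={\rm const}-\frac{\eta}{2\omega}+\frac{\overline{\eta^2}}{2\omega(1+\omega)} .$$

The amplitudes $B_\pm=Ma_\pm(0)$ for the spin to emit or absorb a particle at rest are then

$$\ln B_\pm={\rm const}+\alpha\eta\pm\frac{\eta'}{4\omega(1+\omega)}+\frac{3\overline{\eta^2}}{16\omega^2},\qquad \alpha=-\frac{\omega+2}{4\omega(1+\omega)} .$$

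A particle at rest propagates with the factor $\exp(-\int m\,d\tau)$. The one-particle part of $\chi$ is thus proportional to $\int_0^\infty d\tau\,B_+(0)B_-(\tau)\exp(-\int_0^\tau m)$, averaged over the phase of $\eta$. Expanding,

$$\frac{\Delta\chi}{\chi}\simeq\Big[\frac3{8\omega^2}+\alpha^2+\frac{(\alpha-1/\omega)^2}{4\omega^2-3}\Big]\overline{\eta^2}. \tag{15}$$

At $q=0$ the bracket is $77/32$, as $\chi\propto m^{-7/4}$ demands, and at large $q$ it gives $u\to1$.

Partial fractions and the integral $\int_0^\infty\theta\,d\theta/(\cosh\theta-\cos\vartheta)=2\,{\rm Cl}_2(\vartheta)/\sin\vartheta$ lead to

$$\tfrac74U\simeq\tfrac{23}2\ln2-\tfrac14-3\sqrt3\ln(2+\sqrt3)=0.87808,$$

$$\tfrac74V\simeq\tfrac{31}3\ln2-\tfrac1{12}-12\,{\rm Cl}_2(\pi/2)+\tfrac{31\sqrt3}8\,{\rm Cl}_2(\pi/3)=2.89958,$$

where ${\rm Cl}_2$ is Clausen's function. Equation (12) then gives $c_\chi\simeq0.478$. We have not bounded the omitted multiparticle terms, but two facts indicate that they are small. They make up less than $0.1\%$ of the pure susceptibility [15], and the truncated kernel gives $U=0.5018$ against the exact $\frac12$.

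We can now return to the relation between $p$ and $\gamma'$. The ln-Padé method of RAJ evaluates, at $z=z_c$, Padé approximants to

$$G(z)=-(z_c-z)\ln(z_c-z)\Big[\frac{d\ln\chi}{dz}-\frac{7/4}{z_c-z}\Big].$$

For the function (1), with $t=1-z/z_c$, one has $G=\gamma'(L+L_0)/(L+1/g)$, where $L_0=-\ln z_c$. Diagonal approximants commute with Möbius transformations of the function [16], so only the approximant to $L$ is needed.

In terms of Legendre polynomials of argument $2z_c/z-1$, the $[n/n]$ approximant to $L$ is $2P_n^{-1}\sum_{j=1}^nP_{j-1}P_{n-j}/j$. At $z_c$ it equals $2H_n$, where $H_n=\sum_{j\le n}1/j$. The estimate is therefore exactly

$$p_n=\gamma'\,\frac{2H_n+L_0}{2H_n+1/g}. \tag{16}$$

For $g=z_c=1$ this reproduces the test values $0.7178$, $0.7474$ and $0.7905$ reported in [2] for $n=5$, $10$ and $60$.

Kim's inequality $p_n<\gamma'$ thus holds for Eq. (1) precisely when $1/g>L_0$, and in particular at weak disorder. For $R=3$, Eq. (3) gives $1/g\simeq7.1$. Then $p_5\simeq0.34$ for $z_c=1$, and $p_5\simeq0.40$ for $z=2\beta J_1$. The value of about $0.3$ singled out in [1] is of the size that $\gamma'=7/8$ predicts, with no fitted parameter.

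At strong disorder the inequality fails for the RBIF itself. In the random-cluster representation, the probability that a bond is open, given all the others, lies between $\tanh K_e$ and $1-e^{-2K_e}$. Stochastic comparison [17], followed by averaging over the bonds, gives

$$S(\Pi_-)\le\chi\le S(\Pi_+),\qquad \Pi_-=[\tanh K_e],\quad \Pi_+=[1-e^{-2K_e}],$$

where $S(\Pi)$ is the mean cluster size of bond percolation. The self-duality relation $(e^{2\beta_cJ_1}-1)(e^{2\beta_cJ_2}-1)=2$ implies that, at fixed $0<t<1$ and $R\to\infty$,

$$\tfrac12-\Pi_\pm=R^{-(1-t)+o(1)} .$$

Let $\xi_\Pi$ be the percolation length and $\pi_j$ the critical $j$-arm probabilities. Kesten's relations [18] state that $S\asymp\xi_\Pi^2\pi_1(\xi_\Pi)^2$ and $(\frac12-\Pi)\,\xi_\Pi^2\pi_4(\xi_\Pi)\asymp1$. Moreover $\pi_4$ is nonincreasing, and $\pi_1(r')\ge C\,(r/r')^{1/2}\pi_1(r)$ for $r'>r$. Hence, for $\Pi<\Pi'<\frac12$,

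$$\frac{S(\Pi')}{S(\Pi)}\ge C'\,\frac{\xi_{\Pi'}}{\xi_\Pi}\ge C''\Big(\frac{1/2-\Pi}{1/2-\Pi'}\Big)^{1/2}.$$

For any fixed $0<t_1<t_2<1$ it follows that

$$\ln\frac{\chi(t_1)}{\chi(t_2)}\ge\Big[\frac{t_2-t_1}{2}-o(1)\Big]\ln R . \tag{17}$$

The value of $p$ fitted to these two temperatures therefore grows at least as $\ln R$. It has no plateau, and it eventually exceeds $\gamma'$. This is consistent with Eq. (2), which concerns $t\to0$ at fixed $R$.

In summary, the crossover form (1) is accurate up to a universal correction of about $0.48/\ell^2$, and its coupling is given by Eq. (3). The corresponding corrections to $\xi$ and $M$ are known in closed form. An estimate of $p$ falls short of $\gamma'$ at weak disorder, by the amount in Eq. (16), but a fit over a fixed temperature range overshoots without limit at strong disorder. Agreement of $p$ with $7/8$ at intermediate $R$ is therefore not by itself a test of the theory. A comparison of the measured $g$ with Eq. (3) would be one.

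**References**

[1] J.-K. Kim, cond-mat/9808280.

[2] A. Roder, J. Adler and W. Janke, Phys. Rev. Lett. **80**, 4697 (1998); Physica A **265**, 28 (1999), cond-mat/9905255.

[3] B. N. Shalaev, Sov. Phys. Solid State **26**, 1811 (1984); R. Shankar, Phys. Rev. Lett. **58**, 2466 (1987); A. W. W. Ludwig, Phys. Rev. Lett. **61**, 2388 (1988).

[4] Vik. S. Dotsenko and Vl. S. Dotsenko, Adv. Phys. **32**, 129 (1983).

[5] M. Hasenbusch, F. Parisen Toldin, A. Pelissetto and E. Vicari, Phys. Rev. E **78**, 011110 (2008), arXiv:0804.2788.

[6] M. Dudka, A. A. Fedorenko, V. Blavatska and Yu. Holovatch, Phys. Rev. B **93**, 224422 (2016), arXiv:1602.07229.

[7] OpenAI, "Quenched SLE₃ limits for general weak random-bond Ising models" and "Logarithmic Relative Fluctuations in the Weakly Disordered Planar Ising Model", preprints (2026), github.com/openai/math.

[8] J. A. Gracey, Nucl. Phys. B **341**, 403 (1990); **367**, 657 (1991); C. Luperini and P. Rossi, Ann. Phys. (N.Y.) **212**, 371 (1991); J. A. Gracey, T. Luthe and Y. Schröder, arXiv:1609.05071.

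[9] M. F. Thorpe and D. Beeman, Phys. Rev. B **14**, 188 (1976).

[10] L. P. Kadanoff, Phys. Rev. Lett. **39**, 903 (1977); R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic, 1982).

[11] P. Forgács, F. Niedermayer and P. Weisz, Nucl. Phys. B **367**, 144 (1991); J.-L. Kneur and D. Reynaud, hep-th/0111120.

[12] C. Arvanitis, F. Geniet, M. Iacomi, J.-L. Kneur and A. Neveu, hep-th/9511101, as quoted in Eq. (24) of K. Van Acoleyen and H. Verschelde, hep-th/0111171.

[13] A. Böttcher and B. Silbermann, *Analysis of Toeplitz Operators* (Springer, 2006).

[14] L. P. Kadanoff and H. Ceva, Phys. Rev. B **3**, 3918 (1971); M. Sato, T. Miwa and M. Jimbo, Publ. RIMS **15**, 871 (1979).

[15] T. T. Wu, B. M. McCoy, C. A. Tracy and E. Barouch, Phys. Rev. B **13**, 316 (1976).

[16] G. A. Baker and P. Graves-Morris, *Padé Approximants* (Cambridge, 1996).

[17] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

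[18] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); J. van den Berg and H. Kesten, J. Appl. Probab. **22**, 556 (1985).
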